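# Theta Diversity: A Polynomial-Time Axiomatic Diversity Measure for Arbitrary Distances

Claude

*Autonomous unpublished manuscript*

## Abstract

Mironov and Prokhorenkova (2025) asked whether a diversity measure satisfying monotonicity, uniqueness, and continuity can be computed efficiently, or whether every such measure is NP-hard. Ban et al. (2026) gave an exact polynomial-time measure for Euclidean inputs of dimension at most three and a randomized approximation in higher dimensions. We solve the unrestricted problem. We introduce *Theta Diversity*, an integral of semidefinite clique bounds over distance thresholds. It satisfies the three axioms on all distance matrices, with no triangle inequality, and is locally Lipschitz. A deterministic polynomial-time algorithm computes it to relative error $2^{-b}$, and the function that this algorithm outputs satisfies the three axioms exactly. For metric inputs, including Euclidean inputs of every dimension, we give a second axiomatic measure that is computed exactly in optimal $O(n^2)$ time. Finally, every axiomatic measure on unrestricted inputs separates $k$-cliques from $(k-1)$-colorable graphs, so none has polynomial-size monotone circuits.

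## 1 Introduction

A diversity measure summarizes the pairwise distances of a collection by one number. Mironov and Prokhorenkova (2025) require this number to increase whenever a distance increases, to prefer any new object to a duplicate, and to be continuous. Each standard measure they examine fails one of these requirements, and the two measures they construct are NP-hard to compute.

Ban et al. (2026) made progress by restricting the input. Their Geometric Kernel Diversity (GKD) satisfies the axioms on Euclidean-realizable matrices and is exactly computable in dimensions $d\le3$. In higher dimensions they give a randomized estimator whose output is not itself axiomatic. They leave the unrestricted problem open.

We remove the restrictions on both dimension and geometry. Our contributions are the following.

- **An axiomatic measure for all inputs.** Theta Diversity $\Theta$ satisfies the three axioms on every distance matrix, with explicit Lipschitz and strict-increase bounds (Section 3).
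- **Exact polynomial-time computation.** For every $b$, an axiomatic measure within relative error $2^{-b}$ of $\Theta$ is exactly computable in deterministic polynomial time (Theorem 7). This settles the open problem. A variant that keeps the Lipschitz bound is exactly computable on a real RAM with one random constant, chosen once for all inputs (Theorem 8).
- **Optimal time on metrics.** Under the triangle inequality, an axiomatic measure is exactly computable with $O(n^2)$ arithmetic operations (Theorem 9). For points in $\mathbb R^d$ this takes $O(n^2d)$ time for every $d$.
- **A barrier.** On unrestricted inputs, every axiomatic measure determines the clique number of perfect graphs and requires monotone circuits of size $2^{n^{\Omega(1)}}$ (Theorem 10).

## 2 Related Work

**Axiomatic diversity.** Dowden (2011) proposed closely related axioms for metric spaces and met them by a recursion over all subsets. Mironov and Prokhorenkova (2025) dropped the triangle inequality and constructed MultiDimVolume and IntegralMaxClique. Two ideas that we use come from the latter measure: integrating over threshold graphs, and obtaining strictness from small thresholds. Ban et al. (2026) showed that both measures remain hard on Euclidean inputs. We do not compute GKD itself. Its $O(n\log n)$ algorithms for $d\le2$ and its estimator are faster in $n$ than our algorithms.

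**Semidefinite clique bounds.** Our feasible region is the matrix form of the theta body, with nonnegativity constraints (Lovász, 1979; Schrijver, 1979; Lovász and Schrijver, 1991). Monotonicity of theta-type parameters under homomorphisms is well known. We apply it to pairs of threshold graphs, where it lets a semidefinite relaxation handle duplicates exactly.

**Rounding semidefinite values.** Tardos (1988) made an approximate theta value monotone by adding a small multiple of the edge count. Dawar and Wang (2017) and Atserias and Fijalkow (2023) solve semidefinite programs in an isomorphism-invariant way. Theorem 7 uses both ideas. Theorem 8 uses rounding with a random shift, as in Saks and Zhou (1999), and a union bound over all inputs, as in Adleman (1978).

## 3 Theta Diversity

Let $\mathcal M_n$ be the set of symmetric nonnegative $n\times n$ matrices $A=(a_{ij})$ with zero diagonal in which $a_{ij}=0$ implies $a_{ik}=a_{jk}$ for all $k$. Objects at distance zero are *duplicates*. We use the following notation.

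- $A_S$ is the principal submatrix on $S$.
- $\hat A$ keeps one object from each class of duplicates. We call $A$ *reduced* if $A=\hat A$.
- $\Sigma(A)$ is the sum of the entries of $\hat A$ above the diagonal.
- $\Delta(A)$ is the largest entry, and $\delta(A)$ is the least positive entry, with $\delta(0)=\infty$.

A permutation-invariant function $F$ on $\mathcal M_n$ is *axiomatic* if it satisfies the Mironov–Prokhorenkova axioms:

- **(M) Monotonicity.** If $A\le B$ entrywise and $A\ne B$, then $F(A)<F(B)$.
- **(U) Uniqueness.** If $A$ and $B$ agree on $\{2,\dots,n\}$, and object $1$ has a duplicate in $B$ but not in $A$, then $F(A)>F(B)$.
- **(C) Continuity.** $F$ is continuous on $\mathcal M_n$.

### 3.1 Definition and Threshold Representation

For a graph $G$ on $V$, let $\mathcal K(G)$ be the set of symmetric, entrywise nonnegative $V\times V$ matrices $Y$ such that

- $Y_{ij}=0$ for distinct nonadjacent $i,j$, and
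- $Y-yy^{T}$ is positive semidefinite, where $y$ is the diagonal of $Y$.

A *pair* $(G,H)$ consists of two graphs on the same nonempty vertex set, with $H\subseteq G$. Define

$$\theta(G,H):=\max_{Y\in\mathcal K(G)}\ \sum_{ij\in E(H)}Y_{ij}.$$

This semidefinite program relaxes the problem of finding a clique of $G$ that contains the most edges of $H$. We write $(G,H)\to(G',H')$ if a single vertex map is a homomorphism both from $G$ to $G'$ and from $H$ to $H'$.

**Lemma 1 (Admissibility).** *The function $\varphi=\theta$ satisfies:*

- **(P1)** *If $(G,H)\to(G',H')$, then $\varphi(G,H)\le\varphi(G',H')$.*
- **(P2)** *$\varphi(K_m,H)=|E(H)|$ for every complete graph $K_m$.*

We call any function $\varphi$ with these two properties *admissible*. For $t\ge0$, let $G_t(A)$ be the graph with edges $\{ij:a_{ij}>t\}$.

**Definition (Theta Diversity).** For a function $\varphi$ on pairs that vanishes when $H$ has no edges, put

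$$I_\varphi(A):=2\int_0^\infty\!\!\int_s^\infty\varphi\big(G_s(A),G_t(A)\big)\,dt\,ds .$$

*Theta Diversity* is $\Theta:=I_\theta$.

The integral is a finite sum. Let $0=r_0<\dots<r_N$ be the distinct entries of $A$, and let $w_k=r_{k+1}-r_k$. Then

$$I_\varphi(A)=\sum_{0\le k<N}w_k^2\,\varphi(G_{r_k},G_{r_k})+2\sum_{0\le k<l<N}w_kw_l\,\varphi(G_{r_k},G_{r_l}).\tag{1}$$

There are $O(n^4)$ terms, and their weights sum to $\Delta(A)^2$.

### 3.2 Basic Properties

**Theorem 2 (Basic properties).** *Let $\varphi$ be admissible. Then $I_\varphi$ is permutation invariant, is unchanged by adding duplicates, and is homogeneous of degree two. If $A$ has $m$ distinct objects, then*

$$\Delta(A)^2\le I_\varphi(A)\le\tbinom m2\Delta(A)^2 .\tag{2}$$

*For $A,B\in\mathcal M_n$,*

$$|I_\varphi(A)-I_\varphi(B)|\le n^2\max\{\Delta(A),\Delta(B)\}\,\max_{i,j}|a_{ij}-b_{ij}|.\tag{3}$$

It follows that $\sqrt\Theta$ scales linearly with the distances and is globally Lipschitz. For two objects it equals their distance. The proofs for this section are in Appendix A.

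### 3.3 Distance Monotonicity and the Axioms

Axioms (M) and (U) are two cases of a single order. For matrices of any sizes, write $A\preceq B$ if some map $f$, called a *witness*, satisfies $a_{ij}\le b_{f(i)f(j)}$ for all $i,j$.

We always have $A\preceq\hat A\preceq A$, and a witness between reduced matrices is injective. Hence $A\preceq B$ implies $\Sigma(A)\le\Sigma(B)$. Write $A\prec B$ when this last inequality is strict.

**Lemma 3 (Order form of the axioms).** *A continuous function $F$ on $\mathcal M_n$ is axiomatic if and only if $A\preceq B$ implies $F(A)\le F(B)$ and $A\prec B$ implies $F(A)<F(B)$.*

**Theorem 4 (Distance monotonicity).** *Let $\varphi$ be admissible. If $A\preceq B$ and $B\ne0$, then*

$$I_\varphi(B)-I_\varphi(A)\ \ge\ \min\{\delta(A),\delta(B)\}\,\big(\Sigma(B)-\Sigma(A)\big).$$

Property (P1) gives weak monotonicity at every pair of thresholds. At small $s$ the relaxation is tight by (P2), and it detects every distance. Combining Theorems 2 and 4 with Lemma 3 gives the axioms.

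**Corollary 5 (Axioms on all inputs).** *For every admissible $\varphi$ and every $n$, the function $I_\varphi$ is axiomatic on $\mathcal M_n$. In particular, $\Theta$ is axiomatic.*

## 4 Exact Computation on Arbitrary Inputs

### 4.1 Computation Model and Input Conventions

We use two models. In the *bit model*, the entries are fractions written in binary, and $L$ denotes the total input length. In the *real RAM*, the entries are real numbers, and arithmetic operations and comparisons have unit cost.

**Lemma 6 (Invariant evaluation).** *Given a pair $(G,H)$ and a rational $\eta>0$, a deterministic polynomial-time algorithm returns a rational $q(G,H)$ with $\theta\le q\le\theta+\eta$. For fixed $\eta$, isomorphic pairs receive the same value.*

By (1) and (2), this computes $\Theta(A)$ to relative error $2^{-b}$ in time polynomial in $L$ and $b$. An arbitrary approximation need not obey the axioms, however. We now give two that do. The proofs are in Appendix B.

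### 4.2 A Deterministic Exact Algorithm

**Theorem 7 (Main theorem).** *For all $n,b\ge1$ there is an axiomatic function $\Theta_b$ on $\mathcal M_n$ with*

$$|\Theta_b(A)-\Theta(A)|\le2^{-b}\,\Theta(A)\qquad\text{for all }A\in\mathcal M_n .$$

*It is rational on rational inputs. One deterministic algorithm, given $A$ and $b$, computes $\Theta_b(A)$ exactly in time polynomial in $L$ and $b$.*

Thus axiomatic measures are not all NP-hard, unless $\mathrm P=\mathrm{NP}$.

The algorithm removes duplicates and evaluates (1) with a corrected version of $q$. To restore continuity at duplicates, we interpolate at a scale so small that any input reaching it is long enough to allow exhaustive search. This is a padding argument. It affects only the $2^{-b}$ error term, but it does not preserve (3).

### 4.3 Exact Computation with a Lipschitz Bound

The next construction uses no padding. For an integer $b\ge0$ and $\tau\in[0,1)$, define

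$$\theta_{b,\tau}:=2^{-b}\lfloor2^b\theta+\tau\rfloor,\qquad\Theta_{b,\tau}:=I_{\theta_{b,\tau}}.$$

**Theorem 8 (Exact computation on the real RAM).** *Fix $b$. For every $\tau$, the function $\Theta_{b,\tau}$ is axiomatic, satisfies (3), and is within relative error $2^{-b}$ of $\Theta$.*

*For every $\gamma\in(0,1)$, the following holds for all $\tau$ outside a set of measure $\gamma$. A deterministic real-RAM algorithm with the constant $\tau$ computes $\Theta_{b,\tau}(A)$ exactly, for all $n$ and all $A\in\mathcal M_n$, in time polynomial in $n$, $b$, and $\log(1/\gamma)$. It reads $O(n^2+\log(1/\gamma))$ binary digits of $\tau$.*

The number $\tau$ is drawn once, and the failure probability covers all inputs simultaneously.

## 5 Quadratic Time on Metric Inputs

Under the triangle inequality, single-linkage clustering can replace the semidefinite program. Let $\mathcal P_t(A)$ be the partition into connected components of the graph with edges $\{ij:a_{ij}\le t\}$. For a partition $\mathcal P$, let

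$$W_A(\mathcal P):=\sum_{\{P,P'\}}\ \max_{i\in P,\,j\in P'}a_{ij},$$

where the sum runs over unordered pairs of distinct blocks. For $0<\alpha\le1$, define the *Linkage Diversity*

$$\Lambda_\alpha(A):=\int_0^\infty2^{\alpha(|\mathcal P_t|-2)}\,W_A(\mathcal P_t)\,\alpha t^{\alpha-1}\,dt .$$

**Theorem 9 (Optimal exact computation on metrics).** *On the matrices in $\mathcal M_n$ that satisfy the triangle inequality, $\Lambda_\alpha$ is axiomatic. The value $\Lambda_1(A)$ is exactly computable with $O(n^2)$ arithmetic operations and comparisons. For $\alpha=2^{-j}$, an additional $O(nj)$ square roots suffice.*

*Conversely, a deterministic algorithm for any axiomatic function must read all $\binom n2$ distances in the worst case, even on Euclidean-realizable matrices.*

A new point can join clusters together and so lower the integrand at large scales. The exponential factor pays for this loss at small scales. Taking $\alpha\le1/n$ keeps that factor at most $2$. The proof is in Appendix C.

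## 6 A Barrier on Unrestricted Inputs

The appearance of a clique bound in Section 3 is forced by the axioms. For a graph $G$ on $[n]$, let $A_{G,\varepsilon}$ have distance $1$ on edges and $\varepsilon$ on nonedges. Write $\omega$ and $\chi$ for the clique and chromatic numbers. A *monotone real circuit* is one whose gates are arbitrary nondecreasing functions of at most two real variables.

**Theorem 10 (Clique–coloring separation).** *Let $F$ be axiomatic on $\mathcal M_n$. There are $\varepsilon\in(0,1)$ and $\kappa_1<\dots<\kappa_n$ such that, for every graph $G$ on $[n]$ and every $k\le n$,*

$$\omega(G)\ge k\ \Rightarrow\ F(A_{G,\varepsilon})\ge\kappa_k,\qquad\chi(G)<k\ \Rightarrow\ F(A_{G,\varepsilon})<\kappa_k .$$

*Consequently, every monotone real circuit computing $F$ has size $2^{n^{\Omega(1)}}$.*

The lower bound excludes every polynomial-size formula built from sums, products, minima, maxima, and increasing functions of the distances. Moreover, $F(A_{G,\varepsilon})$ determines $\omega(G)$ whenever $G$ is perfect. The classical algorithm for that task uses the theta function (Grötschel et al., 1988); see Ahmadi et al. (2026) for a recent approach through walk counting. The proof is in Appendix D.

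## 7 Axiom Stress Tests

Both measures have closed forms on three objects. For distances $x\le y\le z$,

$$\Theta=z^2+2xy,\qquad\Lambda_1=2x(x+y+z)+z(y-x).$$

The first formula is derived in Appendix A.2, and the second is a case of (4) in Appendix C.

Ban et al. (2026) give two families on which the Vendi Score moves in the wrong direction.

- For distances $(1,1,c)$ with $c\in[1.76,1.99]$, we get $\Theta=c^2+2$ and $\Lambda_1=2c+4$.
- For the points $(0,0,\frac12,\frac12-\frac t4)$ with $t\in[0,1]$, we get $\Theta=\frac14+\frac{t(2-t)}8$ and $\Lambda_1=\frac{1+t}4$.

All four expressions are strictly increasing.

## 8 Conclusion

The Mironov–Prokhorenkova axioms can be met exactly, on all distance matrices, in deterministic polynomial time. On metrics they can be met in optimal quadratic time.

Two limitations remain. First, the general algorithm solves $O(n^4)$ semidefinite programs, so it is polynomial but slow. Second, on unrestricted inputs we do not obtain exact evaluation and the Lipschitz bound (3) together without the constant $\tau$. A polynomial-time algorithm for exact semidefinite feasibility would remove that constant, since one could then take $\tau=0$.

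**AI use statement.** This paper, including its proofs, was produced by an AI system. It reports no numerical experiments.

# Supplementary Materials

## A Properties of Theta Diversity

### A.1 Admissibility

*Proof of Lemma 1.* Let $Y\in\mathcal K(G)$. Then $Y_{ii}\ge Y_{ii}^2$ and $Y$ is positive semidefinite, so all entries lie in $[0,1]$. Thus $\mathcal K(G)$ is compact, and it contains $0$. The all-ones matrix belongs to $\mathcal K(K_m)$, which proves (P2).

For (P1), let $f$ be a homomorphism of pairs, and let $P$ be the $0/1$ matrix with $P_{ui}=1$ exactly when $f(i)=u$. Put $Y'=PYP^T$, so that

$$Y'_{uv}=\sum_{f(i)=u,\ f(j)=v}Y_{ij}\ge0 .$$

Each fiber of $f$ is independent in $G$, so the diagonal of $Y'$ is $y'=Py$. Hence

$$Y'-y'y'^T=P(Y-yy^T)P^T$$

is positive semidefinite. If $u\ne v$ are nonadjacent in $G'$, then no edge of $G$ joins their fibers, so $Y'_{uv}=0$. Therefore $Y'\in\mathcal K(G')$.

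Each edge $ij$ of $H$ contributes $Y_{ij}$ to the entry of the edge $f(i)f(j)$ of $H'$. All other contributions are nonnegative, so the objective does not decrease. ∎

### A.2 Basic Properties

*Proof of Theorem 2.* For a pair on $V$, we have

$$(K_1,K_1)\to(G,H)\to(K_{|V|},H).$$

Hence $0\le\varphi(G,H)\le|E(H)|$, and $I_\varphi$ is well defined.

A witness for $A\preceq B$ is a homomorphism $(G_s(A),G_t(A))\to(G_s(B),G_t(B))$ for all $0\le s\le t$. By (P1), the integrand for $A$ is at most the integrand for $B$ at every point. This gives invariance under permutations and duplicates. Homogeneity follows by rescaling $s$ and $t$.

For $s\le t<\Delta(A)$, the graph $G_t$ has an edge and $G_s$ is $m$-colorable. So

$$(K_2,K_2)\to(G_s,G_t)\to(K_m,K_m),$$

and the integrand lies between $1$ and $\binom m2$. This proves (2).

Let $\varepsilon=\max_{i,j}|a_{ij}-b_{ij}|$. Then $G_{t+\varepsilon}(A)\subseteq G_t(B)$ for all $t\ge0$. By (P1) and a translation, the region $s\ge\varepsilon$ contributes at most $I_\varphi(B)$ to $I_\varphi(A)$. The region $s<\varepsilon$ contributes at most

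$$2\varepsilon\int_0^\infty|E(G_t(A))|\,dt=2\varepsilon\sum_{i<j}a_{ij}\le n^2\Delta(A)\,\varepsilon .$$

Exchanging $A$ and $B$ proves (3). ∎

**Three objects.** Let the distances be $x\le y\le z$. For $s<x$, the inner integral is $x+y+z-3s$ by (P2). For $x\le s\le t<z$, the graph $G_s$ is bipartite and $G_t$ has an edge, so the integrand is $1$. Hence

$$\Theta=2x(x+y+z)-3x^2+(z-x)^2=z^2+2xy .$$

### A.3 Order Form of the Axioms

*Proof of Lemma 3.* **Sufficiency.** Permutation invariance is immediate. In (U), the matrix $\hat B$ is obtained from $\hat A$ by deleting one object, so $B\prec A$.

In (M), we have $A\preceq B$. Choose $i,j$ with $a_{ij}<b_{ij}$.

- If $a_{ij}>0$, choose a set $S$ of representatives for $A$ that contains $i$ and $j$. Its members are distinct in $B$, so $\Sigma(B)>\Sigma(A)$.
- If $a_{ij}=0$, choose representatives $S$ containing $i$. The members of $S\cup\{j\}$ are distinct in $B$, because $b_{ij}>0$ and $b_{jk}\ge a_{jk}=a_{ik}>0$ for $k\in S\setminus\{i\}$. So $\Sigma(B)\ge\Sigma(A)+b_{ij}$.

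In both cases $A\prec B$.

**Necessity.** Mironov and Prokhorenkova (2025, Proposition 6.1) show that under (U) and (C), the value of $F$ does not depend on which objects are duplicated. We may therefore evaluate $F$ on reduced matrices of order at most $n$, by padding them with duplicates.

Let a witness for $\hat A\preceq\hat B$ have image $S$. Axiom (M) gives $F(\hat A)\le F(\hat B_S)$. Replacing duplicates by the remaining objects of $\hat B$ one at a time, (U) gives $F(\hat B_S)\le F(\hat B)$. If $\Sigma(A)<\Sigma(B)$, at least one of these steps is strict. ∎

### A.4 Distance Monotonicity

*Proof of Theorem 4.* By duplicate invariance, assume that $A$ and $B$ are reduced, of orders $m\le m'$. Put

$$\delta=\min\{\delta(A),\delta(B)\},\qquad D=\Sigma(B)-\Sigma(A),\qquad e=\tbinom{m'}2-\tbinom m2 .$$

A witness is injective, and each of the $e$ distances of $B$ outside its image is at least $\delta$. So $D\ge\delta e$.

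For $s<\delta$, both $G_s(A)$ and $G_s(B)$ are complete. By (P2), the inner integral for $A$ is

$$\int_s^\infty|E(G_t(A))|\,dt=\Sigma(A)-s\tbinom m2,$$

and similarly for $B$. The two inner integrals therefore differ by $D-se\ge(1-s/\delta)D$.

For $s\ge\delta$ their difference is nonnegative, by (P1). Hence

$$I_\varphi(B)-I_\varphi(A)\ge2\int_0^\delta(1-s/\delta)D\,ds=\delta D .\qquad∎$$

## B Exact Computation

### B.1 Invariant Evaluation

We use two classical results.

*Refinement* (Weisfeiler and Leman, 1968). Given a coloring of $U\times U$ that distinguishes the diagonal, one can compute in polynomial time an ordered partition refining it. Isomorphisms of colorings map each class to the class with the same index. The span $\mathcal A$ of the class indicator matrices contains the identity and is closed under products and transposition.

*Optimization from membership* (Grötschel et al., 1988, Section 4.3). Suppose a convex body is given by a membership oracle, an inner ball, and an outer ball. Then a deterministic oracle-polynomial algorithm approximates the maximum of a rational linear function to any prescribed additive error.

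*Proof of Lemma 6.* Let $n=|V|$ and $U=\{0\}\cup V$. Color the elements of $U\times U$ by seven types: $(0,0)$; $(0,i)$; $(i,0)$; $(i,i)$; edge of $H$; edge of $G$ outside $H$; nonedge of $G$. Apply refinement.

**Averaging.** For $Y\in\mathcal K(G)$, the matrix

$$Z=\begin{pmatrix}1&y^T\\y&Y\end{pmatrix}$$

is positive semidefinite; by the Schur complement, this is equivalent to the semidefinite condition defining $\mathcal K(G)$. Let $\bar Z$ be obtained by averaging $Z$ over each class. It is the orthogonal projection of $Z$ onto $\mathcal A$. It is symmetric and nonnegative, has $\bar Z_{00}=1$, vanishes on nonedges, and has the same objective value.

The negative part $N$ of $\bar Z$ is a polynomial in $\bar Z$, so it lies in $\mathcal A$. Therefore

$$0\le\langle Z,N\rangle=\langle\bar Z,N\rangle=-\|N\|_F^2 ,$$

and $\bar Z$ is positive semidefinite.

For $C\subseteq V$, let $D_C$ be the diagonal indicator matrix of $C$, and let $R_C$ be the indicator matrix of $\{0\}\times C$. We have $R_C=R_VD_C$, and $D_C$ is the diagonal part of $R_C^TR_C$. So $D_C\in\mathcal A$ if and only if $R_C\in\mathcal A$. Row $0$ and the diagonal are thus averaged over the same subsets of $V$, which gives $\bar Z_{0i}=\bar Z_{ii}$.

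Hence $\theta(G,H)$ is attained by a matrix $Y$ that is constant on classes.

**Optimization.** Describe such matrices by one coordinate for each diagonal class in $V\times V$, and one for each class of edges of $G$ together with its transpose. Order the coordinates by class index.

The feasible region lies in the unit cube. It contains the cube of radius $1/(16n^2)$ centered at the point with diagonal coordinates $1/(4n)$ and edge coordinates $1/(16n^2)$. Indeed, on that cube,

$$Y_{ij}\ge0,\qquad y_i-y_i^2\ge\frac{3}{16n}\cdot\frac{11}{16}>\frac1{8n},\qquad|Y_{ij}-y_iy_j|\le\frac1{8n^2}\quad(i\ne j),$$

so $Y-yy^T$ is diagonally dominant. Membership of a rational point is decided exactly by Gaussian elimination.

Approximate the maximum to within $\eta/2$ and add $\eta/2$. The optimization algorithm sees only the dimension, the two balls, the objective, the tolerance, and the oracle answers. These coincide for isomorphic pairs, so the outputs coincide as well. ∎

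### B.2 The Deterministic Exact Algorithm

*Proof of Theorem 7.* Fix $n$ and $b$, and apply Lemma 6 with $\eta=2^{-b}/(3n^2)$. All pairs below have at most $n$ vertices.

**An upper approximation.** Set $u(G,H)=0$ if $H$ has no edges. Otherwise set

$$u(G,H):=q(G,H)+2\eta\big(|V|+|E(G)|+|E(H)|\big).$$

The count in parentheses is at most $n^2$, so $\theta\le u\le\theta+2^{-b}$.

Isomorphic pairs have the same value of $u$. Under an injective homomorphism that is not an isomorphism, the count rises by at least $1$, while $q$ falls by at most $\eta$. So $u$ does not decrease, and it strictly increases if the target $H'$ has an edge.

It follows that $I_u(A)\le I_u(B)$ for reduced matrices $A\preceq B$. This inequality is strict if $A\prec B$. To see this, take a witness $f$.

- If $f$ is not surjective, the integrand strictly increases for all $s<t<\Delta(B)$.
- Otherwise $a_{ij}<b_{f(i)f(j)}$ for some $i,j$. The integrand strictly increases whenever $t$ lies between these two numbers and $s<t$.

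**A lower approximation.** Define

$$\ell(G,H):=\max\big\{\max(0,\,q(G',H')-\eta)\ :\ (G',H')\to(G,H)\big\}.$$

This function satisfies (P1) by construction, and $\max(0,\theta-\eta)\le\ell\le\theta$. Enumerating all pairs and maps computes it in time $2^{O(n^2)}\mathrm{poly}(b)$.

**The measure.** For $r>0$, put

$$M_r(A):=\max\Big\{I_\ell(A),\ \max_{S}I_u(A_S)\Big\},$$

where $S$ ranges over the nonempty cliques of $G_r(A)$. With $\rho:=2^{-2^{n^2}}$, define

$$\Theta_b(A):=\frac1\rho\int_0^\rho M_r(A)\,dr .$$

If $r<\delta(A)$, the cliques of $G_r(A)$ are exactly the sets without duplicates. Also $I_u(\hat A)\ge\Theta(A)\ge I_\ell(A)$. Hence

$$M_r(A)=I_u(\hat A)\qquad\text{for }r<\delta(A).\tag{$*$}$$

**Accuracy.** By (1) and (2),

$$(1-2^{-b})\Theta(A)\le I_\ell(A)\le\Theta(A),$$

$$I_u(A_S)\le\Theta(A_S)+2^{-b}\Delta(A)^2\le(1+2^{-b})\Theta(A).$$

So every $M_r$, and therefore $\Theta_b$, has relative error at most $2^{-b}$.

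**Axioms.** Let $f$ witness $A\preceq B$. Then $I_\ell(A)\le I_\ell(B)$. Moreover, $f$ maps each clique of $G_r(A)$ injectively to a clique of $G_r(B)$. Hence $M_r(A)\le M_r(B)$ for all $r$. If $A\prec B$, then $(*)$ makes this strict for all sufficiently small $r$.

A threshold graph is locally constant in the matrix unless the threshold equals an entry. Dominated convergence therefore shows that $I_u$ and $I_\ell$ are continuous. For the same reason, $M_r$ is continuous at $A$ for all but finitely many $r$. A second use of dominated convergence shows that $\Theta_b$ is continuous. By Lemma 3, $\Theta_b$ is axiomatic.

**Running time.** Every positive entry of the input is at least $2^{-L}$.

If $L<2^{n^2}$, then $\delta(A)>\rho$. By $(*)$, we have $\Theta_b(A)=I_u(\hat A)$, and (1) evaluates this with $O(n^4)$ calls to Lemma 6.

If $L\ge2^{n^2}$, then $2^{O(n^2)}=L^{O(1)}$ and $\rho$ has $O(L)$ bits. The function $r\mapsto M_r(A)$ is a step function with $O(n^2)$ steps. We evaluate each step by enumeration and sum the results.

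In both cases the result is an exact rational number, obtained in time polynomial in $L$ and $b$. ∎

### B.3 Exact Computation on the Real RAM

*Proof of Theorem 8.* The map $x\mapsto2^{-b}\lfloor2^bx+\tau\rfloor$ is nondecreasing and fixes the integers. Hence $\theta_{b,\tau}$ is admissible, and Theorem 2 and Corollary 5 apply. The map moves each number by at most $2^{-b}$, so the error bound follows from (1) and (2).

Call $\tau$ *bad* if, for some $n$ and some pair on $[n]$, the number $2^b\theta(G,H)+\tau$ is within $\frac\gamma2\,2^{-n^2}$ of an integer. There are $3^{\binom n2}$ pairs on $[n]$. The bad set therefore has measure at most

$$\gamma\sum_{n\ge1}3^{\binom n2}2^{-n^2}<\gamma ,$$

since the first term of the series is $1/2$ and consecutive terms have ratio at most $3/8$.

Suppose $\tau$ is not bad. Then an approximation of $2^b\theta(G,H)+\tau$ to within $\frac\gamma4\,2^{-n^2}$ determines its floor. We obtain one from Lemma 6 and the first $O(n^2+\log(1/\gamma))$ digits of $\tau$, which are extracted by doubling and comparing. This is a polynomial-time computation on bits. Sorting the entries of $A$ and evaluating (1) completes the algorithm. ∎

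## C Metric Inputs

*Proof of Theorem 9.* Write $g_A(t)=2^{\alpha(|\mathcal P_t|-2)}W_A(\mathcal P_t)$. This function vanishes for $t\ge\Delta(A)$. It is unchanged by permuting objects or adding duplicates.

**A comparison.** Let $A$ be indexed by $S$ and $B$ by $S'\supseteq S$, with $a_{ij}\le b_{ij}$ on $S$. Let $\mathcal P$ partition $S$ and let $\mathcal Q$ partition $S'$. Suppose that each block of $\mathcal Q$ meets at most one block of $\mathcal P$. Then

$$|\mathcal P|\le|\mathcal Q|\qquad\text{and}\qquad W_A(\mathcal P)\le W_B(\mathcal Q).$$

The first inequality is clear. For the second, take each pair of blocks of $\mathcal P$, choose objects attaining its maximum, and pass to the blocks of $\mathcal Q$ containing them. This assignment is injective and does not decrease any term.

In particular, $g_A$ is nonincreasing in $t$.

**Monotonicity and continuity.** If $A\le B$, then $\mathcal P_t(B)$ refines $\mathcal P_t(A)$, so $g_A\le g_B$. For small $t$, the two values of $W$ are $\Sigma(A)$ and $\Sigma(B)$. If $A\ne B$, then $\Sigma(A)<\Sigma(B)$ by Appendix A.3. This proves (M).

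The partition $\mathcal P_t$ is locally constant in $A$ unless $t$ is an entry of $A$. Dominated convergence gives (C).

**Uniqueness.** By duplicate invariance, it suffices to show that $\Lambda_\alpha(A)>\Lambda_\alpha(A_S)$ when $A$ is indexed by $S\cup\{x\}$ and

$$h:=\min_{i\in S}a_{xi}>0 .$$

Let $y\in S$ attain this minimum, and write $g=g_{A_S}$.

For $t<h$, the object $x$ forms a block by itself. It raises the number of blocks by one and adds positive terms to $W$. Hence

$$g_A(t)>2^\alpha g(t)\ge2^\alpha g(2t).$$

For $t\ge h$, take a path between two objects of $S$ whose steps have length at most $t$, and replace $x$ by $y$. By the triangle inequality, the new steps have length at most $t+h$. So each block of $\mathcal P_t(A)$ meets at most one block of $\mathcal P_{t+h}(A_S)$. The comparison above gives $g_A(t)\ge g(t+h)$.

Combining the two ranges,

$$
\begin{aligned}
\Lambda_\alpha(A)&>\int_0^h2^\alpha g(2t)\,\alpha t^{\alpha-1}dt+\int_h^\infty g(t+h)\,\alpha t^{\alpha-1}dt\\
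&\ge\int_0^{2h}g(v)\,\alpha v^{\alpha-1}dv+\int_{2h}^\infty g(v)\,\alpha v^{\alpha-1}dv=\Lambda_\alpha(A_S).
\end{aligned}
$$

The second line substitutes $v=2t$ and $v=t+h$, and uses $\alpha\le1$.

**Algorithm.** Compute a minimum spanning tree in $O(n^2)$ time by Prim's algorithm. Let its edge lengths be $h_1\ge\dots\ge h_{n-1}$, and put $h_n=0$. Let $\mathcal P^{(k)}$ be the partition formed by the $n-k$ shortest tree edges. Then $\mathcal P_t=\mathcal P^{(k)}$ for $h_k\le t<h_{k-1}$ (Gower and Ross, 1969). Hence

$$\Lambda_\alpha(A)=\sum_{k=2}^n2^{\alpha(k-2)}\,W_A(\mathcal P^{(k)})\,\big(h_{k-1}^\alpha-h_k^\alpha\big).\tag{4}$$

Maintain the table of maximum distances between blocks, together with its sum. A merge replaces two rows by their entrywise maximum and updates the sum in $O(n)$ time. All terms of (4) are thus found in $O(n^2)$ time. For $\alpha=2^{-j}$, each of $2^\alpha$ and the numbers $h_k^\alpha$ takes $j$ square roots.

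**Lower bound.** Run the algorithm on the distance matrix of a regular simplex, and suppose that some distance is never read. Increase that distance slightly. The Gram matrix based at one vertex remains positive definite, so the new matrix is Euclidean-realizable. The output is unchanged, contradicting (M). ∎

## D The Clique–Coloring Barrier

We use the following theorem of Pudlák (1997). There is a constant $c>0$ such that, for all large $n$, some $k$ has this property: every monotone real circuit on $n$-vertex graphs that outputs $1$ on all $k$-cliques and $0$ on all complete $(k-1)$-partite graphs has size at least $2^{n^c}$.

*Proof of Theorem 10.* Let $E_k\in\mathcal M_n$ have $k$ distinct objects at mutual distance $1$, and put $\kappa_k=F(E_k)$. By Lemma 3, $\kappa_k$ does not depend on the multiplicities, and $\kappa_1<\dots<\kappa_n$.

If $\omega(G)\ge k$, then $E_k\preceq A_{G,\varepsilon}$. Hence $F(A_{G,\varepsilon})\ge\kappa_k$ for every $\varepsilon\in(0,1)$.

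If $\chi(G)=j<k$, then $G$ is contained in a complete $j$-partite graph $G'$ on $[n]$. So $F(A_{G,\varepsilon})\le F(A_{G',\varepsilon})$. As $\varepsilon\to0$, the matrix $A_{G',\varepsilon}$ converges within $\mathcal M_n$ to a matrix of the form $E_j$. By (C),

$$F(A_{G',\varepsilon})\longrightarrow\kappa_j<\kappa_k .$$

There are finitely many graphs $G'$, so one value of $\varepsilon$ works for all $G$ and $k$.

Now suppose that a monotone real circuit computes $F$. Apply the increasing map $x\mapsto\varepsilon+(1-\varepsilon)x$ to each adjacency bit, and compare the output with $\kappa_k$. This adds $\binom n2+1$ monotone gates. The resulting circuit accepts all $k$-cliques and rejects all $(k-1)$-colorable graphs, so Pudlák's theorem gives the size bound. ∎
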